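\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Determinants of star-Toeplitz matrices: the Moyal expansion to all orders and a Fisher--Hartwig formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study determinants of large matrices whose elements change slowly along the diagonals. Fagotti and Mari\'c expanded such determinants in the scale of the inhomogeneity, assuming that the symbol is analytic, has Wiener--Hopf star factorizations, and can be regularized. We prove the expansion to all orders for smooth symbols without these assumptions. We show that the bulk term of order $2j\geq4$ has degree exactly $2j$ rather than $3j$, and we compute its part of highest degree. We then allow the symbol to have jumps of position-dependent size and prove a Fisher--Hartwig formula, including the constant. The power of the matrix size is fixed by the two corners of the matrix. The constant is nonlocal, so the separation into bulk and corner terms no longer holds.
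\end{abstract}

\noindent\textbf{Keywords:} determinant, locally Toeplitz matrices, Moyal star product, Fisher--Hartwig singularities

\tableofcontents

\section{Introduction}

Counting statistics, string correlations and entanglement entropies of free fermions on a chain are computed from determinants. In a homogeneous state the matrix is Toeplitz. Its symbol is typically smooth in the presence of a gap and has jumps in the presence of Fermi points. In a slowly varying state the symbol depends on the position as well, and one would like to know the determinant in both regimes.

Matrices of this kind go back to Kac, Murdock and Szeg\H{o}~\cite{KMS}. Strong Szeg\H{o} theorems for them were obtained by Mejlbo and Schmidt~\cite{MS}, under a diagonal dominance condition, and by Ehrhardt and Shao~\cite{ES}, who sample the symbol along the rows; see Ref.~\cite{BLM} for a survey. Fagotti and Mari\'c~\cite{FM}, who call the matrices star-Toeplitz, organized all the subsequent corrections by means of the Moyal product. Their expansion rests on hypotheses that are hard to check, and they single out Fisher--Hartwig singularities as a problem outside their framework. Recent work on these matrices addresses other questions, such as the eigenvalues of non-normal banded matrices~\cite{Shapiro} and Weyl laws for rough symbols~\cite{Noel}.

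The closest results in the continuum are due to Widom. He obtained complete trace expansions for smooth symbols~\cite{W85} and, for symbols with a jump, two-term trace asymptotics whose logarithmic term is determined at the endpoints~\cite{W82}; see also Ref.~\cite{Sobolev}. The latter asymptotics stop before the constant term, and so do not determine a determinant to leading order.

Here we first remove the unverified hypotheses from the expansion of Ref.~\cite{FM} and sharpen its description of the bulk terms. We then find the determinant, constant included, when the symbol has jumps. To our knowledge such a formula was available only for symbols independent of the position.

\subsection{Notations}
\begin{itemize}
\item Symbols are functions $a(x,p)$ that are $2\pi$-periodic in $p$. Subscripts $x,p$ denote derivatives. For a symbol with jumps, $a_p$ is the pointwise derivative.
\item $(a)_m(x)=\frac1{2\pi}\int_{-\pi}^{\pi}a(x,p)e^{-imp}dp$.
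\item $a^+=\sum_{m\geq0}(a)_me^{imp}$, $a^-=a-a^+$, $\tilde a=a^+-a^-$, and $\check a(x,p)=a(x,-p)$.
\item $E(a,b)=\sum_{m\geq1}m(a)_m(b)_{-m}$.
\item $\{a,b\}=a_xb_p-a_pb_x$, and $\mathbf H_a$ is the Hessian of $a$.
\item $B_k(a,b)=(\partial_{p_1}\partial_{x_2}-\partial_{x_1}\partial_{p_2})^ka(x_1,p_1)b(x_2,p_2)$ at coinciding arguments. The Moyal product is the associative product $a\star b=\sum_{k\geq0}\frac1{k!}(\frac{i\nu}2)^kB_k(a,b)$ of \emph{formal} power series in $\nu$.
\item $\simeq$ is equality up to total derivatives in $x$ and $p$.
\item $T(a)=[(a)_{j-k}]_{j,k\geq1}$ is the Toeplitz operator of a function $a(p)$.
\item $G$ is the Barnes function and $\psi=\Gamma'/\Gamma$.
\end{itemize}

\subsection{Overview of the Fisher--Hartwig formula for jumps}
Fix distinct $\theta_1,\dots,\theta_R\in[0,2\pi)$ and let $s_r$ be the periodic function
\begin{equation}
s_r(p)=i(p-\theta_r-\pi)=-\sum_{m\neq0}\frac{e^{im(p-\theta_r)}}m,\qquad \theta_r<p<\theta_r+2\pi .
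\end{equation}
For $g=v+\sum_r\beta_rs_r$ with $v$ smooth, put
\begin{equation}\label{eq:calE}
\mathcal E=E(v,v)+\sum_r\beta_r\sum_{m\geq1}\bigl[(v)_me^{im\theta_r}-(v)_{-m}e^{-im\theta_r}\bigr]+2\sum_{r<r'}\beta_r\beta_{r'}\log|e^{i\theta_r}-e^{i\theta_{r'}}| .
\end{equation}
If $g$ does not depend on $x$ and $|\re\beta_r|<\frac12$, then~\cite{Basor,Bottcher}
\begin{equation}\label{eq:classical}
\det\bigl[(e^g)_{j-k}\bigr]_{j,k=1}^n=e^{n(v)_0}\,n^{-\sum_r\beta_r^2}\,e^{\mathcal E}\prod_rG(1-\beta_r)G(1+\beta_r)\,(1+o(1)).
\end{equation}
The case $R=0$ is the strong Szeg\H{o} theorem. General singularities~\cite{DIK}, block symbols with jumps~\cite{BEV}, and bounds for slowly decaying Fourier coefficients~\cite{BD} have also been treated, always within the Toeplitz structure.

\subsection{The problem and the plan of the article}
For $\nu>0$ let $x_j=\nu(j-\frac12)$ and
\begin{equation}
L(a)_{jk}=(a)_{j-k}\Bigl(\frac{x_j+x_k}2\Bigr),\qquad T_n(a)=[L(a)_{jk}]_{j,k=1}^n .
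\end{equation}
Up to a translation of $x$, these are the star-Toeplitz matrices of Ref.~\cite{FM}. The corners are at $x=0$ and $x=n\nu$, and $\nu=1/n$ gives a locally Toeplitz sequence. We seek the asymptotics of $\det T_n(e^g)$.

Section~\ref{s:main} states the results and gives examples. Sections~\ref{s:smooth} and~\ref{s:jumps} contain the proofs for smooth and discontinuous symbols, and can be read independently. The classical results that we use are stated in Appendix~\ref{a:basic}.

\section{Main results}\label{s:main}

\subsection{Asymptotic expansion for smooth symbols}

\begin{definition}
$\mathcal B$ is the set of smooth complex symbols on $\mathbb R\times\mathbb R/(2\pi\mathbb Z)$ that are bounded together with all their derivatives. $\mathcal R$ is the algebra of expressions built from $g$ and constants by sums, products, $\partial_x$, $\partial_p$ and the projections $a\mapsto a^\pm$.
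\end{definition}

\begin{definition}
We denote by $r[g]$ the pointwise product of $e^g$ and its formal star inverse:
\begin{equation}
r[g]=e^g\cdot(e^g)^{-1_\star}=\sum_{j\geq0}\nu^{2j}r_j[g].
\end{equation}
Lemma~\ref{l:r} shows that only even powers occur and that $r_j$ is a polynomial in the derivatives of $g$.
\end{definition}

\begin{theorem}\label{t:smooth}
Let $g\in\mathcal B$ and $M\geq1$. There are $\nu_0,n_0>0$ such that, uniformly in $\nu\leq\nu_0$ and $n\geq n_0$, and for a suitable branch of the logarithm,
\begin{multline}\label{eq:expansion}
\log\det T_n(e^g)=\sum_{0\leq2j<M}\nu^{2j-1}\int_0^{n\nu}(\mathcal D^{(2j)})_0\,dx\\
+\sum_{0\leq j<M}\nu^j\Bigl[(\mathcal C_-^{(j)})_0(0)+(\mathcal C_+^{(j)})_0(n\nu)\Bigr]+O(n\nu^M+n^{-M}).
\end{multline}
The coefficients are universal and have the following properties.
\begin{enumerate}
\item $\mathcal D^{(2j)}=g\int_0^1r_j[tg]\,dt$. Each monomial of $r_j$ contains $2j$ derivatives in $x$ and $2j$ in $p$, and each of its factors is differentiated at least twice.
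\item For $j\geq2$ the degree of $\mathcal D^{(2j)}$ is exactly $2j$, and it cannot be lowered by adding total derivatives. More precisely,
\begin{equation}\label{eq:top}
\mathcal D^{(2j)}\simeq-\frac{(\det\mathbf H_g)^j}{2\cdot4^j\,j(j-1)}+\text{terms of degree less than }2j .
\end{equation}
\item $\mathcal C^{(j)}_\pm\in\mathcal R$, and each of its terms contains $j$ derivatives in $x$.
\end{enumerate}
The first coefficients are
\begin{gather}
\mathcal D^{(0)}=g,\qquad\mathcal D^{(2)}=-\frac{g\det\mathbf H_g}{12},\qquad\mathcal D^{(4)}\simeq\frac{g\,B_4(g,g)}{1152}-\frac{(\det\mathbf H_g)^2}{64},\label{eq:D}\\
(\mathcal C^{(0)}_\pm)_0=\tfrac12E(g,g),\qquad(\mathcal C^{(1)}_\pm)_0=\mp\tfrac1{24}\Bigl(\partial_x\bigl[g+(\tfrac32+g)g_p^2\bigr]+2\{g,\tilde g\}\tilde g_p\Bigr)_0 .\label{eq:C}
\end{gather}
\end{theorem}

\begin{quotation}
\begin{remark}
The terms $\mathcal D^{(0)}$, $\mathcal D^{(2)}$, $\mathcal C^{(0)}_\pm$ and, after integration by parts in $p$, $\mathcal C^{(1)}_\pm$ are those found in Ref.~\cite{FM}. That work assumes analyticity in $p$, a flow of symbols with zero star winding number, and the existence of a regularization. None of these is needed here. It gives the degree of $\mathcal D^{(2j)}$ as $3j$; property~2 shows that this value is not attained for $j\geq2$. On the other hand, Ref.~\cite{FM} describes all corner terms through derivatives of $g$ and $\tilde g$ alone. Property~3 allows nested projections, and we do not claim that they can be eliminated.
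\end{remark}
\end{quotation}

\subsection{A Fisher--Hartwig formula}
Now let $\nu=1/n$ and
\begin{equation}\label{eq:symbol}
g(x,p)=v(x,p)+\sum_{r=1}^R\beta_r(x)s_r(p),\qquad|\re\beta_r(0)|<\tfrac12,\quad|\re\beta_r(1)|<\tfrac12 ,
\end{equation}
where $v$ and $\beta_r$ are complex and smooth for $0\leq x\leq1$. Formula \eqref{eq:calE} now defines a function $\mathcal E(x)$. We write $\gamma_r(x)=\frac12[g(x,\theta_r+0)+g(x,\theta_r-0)]$.

\begin{definition}
On $L^2(0,1)$ let $(Su)(x)=\frac1\pi\,\mathrm{p.v.}\!\int_0^1\frac{u(y)}{x-y}dy$ and
\begin{equation}
\Phi_r=\cos\pi\beta_r(x)-\sin\pi\beta_r(x)\,S .
\end{equation}
Let $K_r$ be the integral operator with the smooth kernel
\begin{equation}
K_r(x,y)=\frac{\sin\pi\beta_r(x)-e^{\gamma_r(\frac{x+y}2)-\frac{\gamma_r(x)+\gamma_r(y)}2}\sin\pi\beta_r(\frac{x+y}2)}{\pi(x-y)} .
\end{equation}
\end{definition}

\begin{definition}
For $\beta\in C^\infty[0,1]$ we set
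\begin{multline}
\mathcal G[\beta]=G(1-\beta(0))\,G(1+\beta(1))\,(2\pi)^{\frac{\beta(0)-\beta(1)}2}\exp\biggl[-\frac14\int_0^1\!\!\int_0^1\Bigl(\frac{\beta(x)-\beta(y)}{x-y}\Bigr)^2dx\,dy\\
-\frac12\int_0^1\Bigl(\frac{\beta(x)^2-\beta(0)^2}x+\frac{\beta(x)^2-\beta(1)^2}{1-x}\Bigr)dx\biggr].
\end{multline}
\end{definition}

\begin{theorem}\label{t:FH}
Let $g$ be as in \eqref{eq:symbol} and put
\begin{equation}
Z_n=\exp\Bigl(n\int_0^1(v)_0\,dx\Bigr)\;n^{-\frac12\sum_r[\beta_r(0)^2+\beta_r(1)^2]}\;e^{\frac{\mathcal E(0)+\mathcal E(1)}2}\prod_{r=1}^R\mathcal G[\beta_r].
\end{equation}
Then every $\Phi_r$ is invertible, every $K_r$ is trace class, and
\begin{equation}\label{eq:FH}
\lim_{n\to\infty}\frac{\det T_n(e^g)}{Z_n}=\prod_{r=1}^R\det\bigl(I+K_r\Phi_r^{-1}\bigr).
\end{equation}
For the row-sampled matrices $\Lambda_n(a)=[(a)_{j-k}(x_j)]_{j,k=1}^n$ one has instead
\begin{equation}\label{eq:row}
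\lim_{n\to\infty}\frac{\det\Lambda_n(e^g)}{Z_n}=\exp\biggl[\sum_r\frac{\beta_r(1)-\beta_r(0)}2+\frac12\int_0^1\sum_{m\geq1}m\bigl[(g)_m(g_x)_{-m}-(g_x)_m(g)_{-m}\bigr]dx\biggr].
\end{equation}
\end{theorem}

\begin{quotation}
\begin{remark}
If $g$ does not depend on $x$, then $K_r=0$ and we recover \eqref{eq:classical}. If $R=0$, then \eqref{eq:FH} is the locally Toeplitz limit of Ref.~\cite{FM}, and \eqref{eq:row} is the formula of Ref.~\cite{ES} for our sampling points.
\end{remark}
\begin{remark}
There is no smallness assumption, and $\beta_r(x)$ is unrestricted for $0<x<1$. The Toeplitz operators obtained by freezing $x$ in the bulk can therefore fail to be invertible, and can have nonzero index.
\end{remark}
\begin{remark}
We do not exclude that the right hand side of \eqref{eq:FH} vanishes for special symbols. Along the family $tg$ it is analytic in $t$ near $[0,1]$ and equals $1$ at $t=0$. It thus vanishes for at most finitely many $t\in[0,1]$.
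\end{remark}
\end{quotation}

\subsection{Examples}
\begin{quotation}
\begin{example}
Let the $\beta_r$ be constant and let each $v(x,\theta_r)$ be affine in $x$. Then $K_r=0$, and the constant is $e^{[\mathcal E(0)+\mathcal E(1)]/2}\prod_rG(1-\beta_r)G(1+\beta_r)$. This is the geometric mean of the Toeplitz constants of the two corners.
\end{example}
\begin{example}[Nonlocality]\label{ex:nonlocal}
Let $g=\gamma(x)+\beta s_1(p)$ with $\beta$ constant. Then $K_1$ vanishes on the diagonal and $\Phi_1^{-1}=I+\pi\beta S+O(\beta^2)$. Hence
\begin{align*}
\log\det(I+K_1\Phi_1^{-1})&=\pi\beta\tr(K_1S)-\tfrac12\tr K_1^2+O(\beta^3)\\
&=\frac{\beta^2}2\int_0^1\!\!\int_0^1\frac{e^{2\gamma(\frac{x+y}2)-\gamma(x)-\gamma(y)}-1}{(x-y)^2}\,dx\,dy+O(\beta^3).
\end{align*}
Take $\gamma=t_1h_1+t_2h_2$, with nonzero $h_1,h_2\geq0$ supported in $(0,\frac13)$ and $(\frac23,1)$, respectively. At $t_1=t_2=0$, the mixed derivative $\partial_{t_1}\partial_{t_2}$ of the coefficient of $\beta^2$ is
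\[
\iint\frac{h_1(x)h_2(y)}{(x-y)^2}\,dx\,dy>0 .
\]
This derivative would vanish for any sum of corner terms and integrals of local densities. So no formula of the form \eqref{eq:expansion} can give the constant term.
\end{example}
\end{quotation}

\section{Smooth symbols}\label{s:smooth}
We differentiate the determinant along $f=e^{tg}$, $0\leq t\leq1$, and approximate the inverse matrix by a bulk term and two corner corrections. This form of the inverse is modelled on the Toeplitz case~\cite{W76}, and the order by order factorization is that of Ref.~\cite{FM}. We need only formal factorizations, and these always exist. All estimates are uniform in $t$.

\subsection{Formal factorizations and approximate inverse}
Let $Q_-$, $P$, $Q_+$ be the projections of $\ell^2(\mathbb Z)$ onto $j\leq0$, $1\leq j\leq n$, and $j>n$. For a formal series $a=\sum_k\nu^ka_k$ with $a_k\in\mathcal B$, we let $L(a)$ stand for $\sum_{k\leq M}\nu^kL(a_k)$. We write $\approx$ for equality up to $O(\nu^M+n^{-M-1})$ in operator norm.

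\begin{lemma}\label{l:trunc}
For such series, $L(a)L(b)\approx L(a\star b)$ and $Q_\mp L(a)Q_\pm\approx0$.
\end{lemma}
\begin{proof}
It suffices to take $a,b\in\mathcal B$. With $x=\frac12(x_j+x_k)$,
\[
(L(a)L(b))_{jk}=\sum_{m+m'=j-k}(a)_m\bigl(x+\tfrac{\nu m'}2\bigr)\,(b)_{m'}\bigl(x-\tfrac{\nu m}2\bigr).
\]
Taylor expansion in $\nu$ gives the Moyal series. The Fourier coefficients and their $x$-derivatives decay faster than any power, uniformly in $x$. Both claims follow, since the norm of a matrix is at most the sum of the suprema of its diagonals.
\end{proof}

Call a series a $+$ ($-$) symbol if it has only Fourier modes $m\geq0$ ($m\leq0$). Its matrix is then lower (upper) triangular. Each class is closed under $\star$. Put $b=f^{-1_\star}=e^{-tg}r[tg]$.

\begin{lemma}\label{l:fact}
There are factorizations $b=u_+^L\star u_-^L=u_-^R\star u_+^R$ with
\[
u^H_\pm=e^{-tg^\pm}\Bigl(1+\sum_{k\geq1}\nu^k(w^H_k)^\pm\Bigr),\qquad w_k^H\in\mathcal R[t],\quad H\in\{L,R\}.
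\]
The $u_\pm^H$ and their star inverses are $\pm$ symbols, and $w_1^L=-w_1^R=\frac i2t^2\{g^+,g^-\}$.
\end{lemma}
\begin{proof}
The projections preserve $\mathcal B$. The coefficient of $\nu^k$ in $e^{tg}(u_+^L\star u_-^L)$ is $w_k^L$ plus a polynomial in the derivatives of $tg^\pm$ and in the $(w_l^L)^\pm$, $l<k$, and their derivatives. Equating it to the coefficient of $r[tg]$ determines $w_k^L$. For $k=1$ this gives the stated value. The case $H=R$ is the same. The inverses are computed recursively from the leading terms $e^{tg^\pm}$, and stay in the same class.
\end{proof}

\begin{lemma}\label{l:param}
Let $Y=L(b)-L(u_+^L)Q_-L(u_-^L)-L(u_-^R)Q_+L(u_+^R)$. Then $Q_\pm Y\approx0$ and $T_n(f)\,PYP\approx P$.
\end{lemma}
\begin{proof}
By triangularity $Q_-L(u_+^L)Q_-=Q_-L(u_+^L)$. So the first two terms of $Q_-Y$ cancel and the third is negligible, both by Lemma~\ref{l:trunc}. The argument for $Q_+Y$ is symmetric.

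Next, $f\star u_+^L=(u_-^L)^{-1_\star}$ is a $-$ symbol, so $PL(f)L(u^L_+)Q_-\approx0$. Likewise $PL(f)L(u_-^R)Q_+\approx0$. Therefore $PL(f)PY\approx PL(f)Y\approx PL(f\star b)=P$.
\end{proof}

\subsection{Structure of the bulk terms}
The identities in this subsection are local, so we may test them on functions that are neither bounded nor periodic.

\begin{lemma}\label{l:r}
The series $r[g]$ is even in $\nu$, and the monomials of $r_j$ are as in property~1 of Theorem~\ref{t:smooth}. Moreover $r_1=-\frac14\det\mathbf H_g$, and $r_j$ has degree at most $2j-1$ for $j\geq2$.
\end{lemma}
\begin{proof}
Solve $e^g\star(e^{-g}r)=1$ recursively. The coefficient of $\nu^k$ is a differential polynomial with $k$ derivatives in each variable. Changing the sign of $\nu$ reverses the order of the product, which leaves two-sided inverses unchanged. Hence $r$ is even.

Let $\ell$ be affine. Left and right star multiplication by $e^{\ell/2}$ multiply by $e^{\ell/2}$ and translate the argument by opposite vectors, along which $\ell$ is constant. Thus $e^{\ell/2}\star a\star e^{\ell/2}=e^\ell a$ for every $a$. It follows that $(e^{g+\ell})^{-1_\star}=e^{-\ell}(e^g)^{-1_\star}$, that is, $r[g+\ell]=r[g]$. So $r$ does not involve $g$, $g_x$ or $g_p$.

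A monomial of $r_j$ has $4j$ derivatives in total, and hence at most $2j$ factors. It has exactly $2j$ factors if and only if all of them are second derivatives. The sum of these monomials is found by taking $g$ quadratic.

Both $\star$ and $\det\mathbf H_g$ are covariant under $SL_2(\mathbb R)$, and the orbits of the forms $axp$, $a\neq0$, fill an open set of real quadratic forms. It is therefore enough to take $g=as$ with $s=xp$. Put $\lambda=\nu^2/4$. From $s\star e^{cs}=(\lambda c+(1+\lambda c^2)s)e^{cs}$ we get the classical star exponential~\cite{BFFLS}
\[
\exp_\star(\tau s)=\sec\tfrac{\nu\tau}2\,\exp\bigl(\tfrac{2s}\nu\tan\tfrac{\nu\tau}2\bigr).
\]
The addition formula for the tangent then gives
\begin{equation}\label{eq:gauss}
e^{as}\star e^{cs}=\frac1{1-\lambda ac}\exp\frac{(a+c)s}{1-\lambda ac}.
\end{equation}
With $c=-a$ we find $r[as]=1+\lambda a^2=1-\frac{\nu^2}4\det\mathbf H_g$. This contains no power of $\nu$ beyond the second, which proves the degree bound. Finally, expansion in powers of $g$ gives
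\begin{equation}\label{eq:lowdeg}
r[g]=1+g\star g-g^2+O(g^3).
\end{equation}
In particular $r_1$ has no linear term, and so $r_1=-\frac14\det\mathbf H_g$.
\end{proof}

\begin{lemma}\label{l:top}
The densities $\mathcal D^{(2j)}=g\int_0^1r_j[tg]dt$ satisfy property~2 of Theorem~\ref{t:smooth} and \eqref{eq:D}.
\end{lemma}
\begin{proof}
With $b=(e^g)^{-1_\star}$, the linearization of $r$ is
\begin{equation}\label{eq:lin}
r'[g]\phi=\phi\,r[g]-e^g\cdot\bigl(b\star(\phi e^g)\star b\bigr).
\end{equation}
It is formally symmetric, because $\iint a\star c=\iint ac$ when one factor has compact support. So the Euler--Lagrange expression of $\mathcal D^{(2j)}$ is $\int_0^1\partial_t(t\,r_j[tg])dt=r_j[g]$.

Fix $j\geq2$ and let $\hat r_j$ be the part of $r_j$ of degree $2j-1$. The explicit term in \eqref{eq:top} has the Euler--Lagrange expression
\[
e_j=-\frac1{2\cdot4^j(j-1)}\bigl(g_{pp}\partial_x^2+g_{xx}\partial_p^2-2g_{xp}\partial_x\partial_p\bigr)(\det\mathbf H_g)^{j-1}.
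\]
We claim that $\hat r_j=e_j$. Apart from second derivatives, a monomial of either expression contains one fourth derivative or two third derivatives.

Monomials of the first kind are determined by the linear response, at the origin, to a quartic perturbation $\phi$ of a quadratic $g$. As before we may take $g=as$. Only $\phi=s^2$ contributes, since the numbers of $x$- and $p$-derivatives are equal. By \eqref{eq:gauss} and \eqref{eq:lin},
\[
(r'[as]s^2)(0)=-(1+\lambda a^2)^2\,\partial_c^2\frac1{1+2\lambda ac-\lambda a^2}\Big|_{c=a}=-\frac{8\lambda^2a^2}{1+\lambda a^2}.
\]
The coefficient of $\nu^{2j}$ is $-8\cdot4^{-j}a^2(-a^2)^{j-2}$. For $g=as+\epsilon s^2$ we have $\det\mathbf H_g=-a^2-8a\epsilon s+O(\epsilon^2)$, so $e_j$ has the same response.

Thus $\hat r_j-e_j$ is a quadratic form in the third derivatives, with coefficients depending on $\mathbf H_g$. Its linearization is formally symmetric and has order at most three. The third order part changes sign under transposition, so it vanishes. That part is the gradient of the quadratic form, and hence $\hat r_j=e_j$.

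A homogeneous density of degree $d$ equals $g/d$ times its Euler--Lagrange expression, up to total derivatives. This proves \eqref{eq:top}. The degree cannot be lowered because $e_j\neq0$. The cubic term of $\mathcal D^{(4)}$ comes from \eqref{eq:lowdeg}, and the rest of \eqref{eq:D} from Lemma~\ref{l:r}.
\end{proof}

\subsection{Asymptotic expansion---proof of Theorem~\ref{t:smooth}}
By Lemma~\ref{l:param}, for small $\nu$ and large $n$ the matrix $T_n(f)$ is invertible for all $t$, and $T_n(f)^{-1}\approx PYP$. Put $c^L=(gf)\star u_+^L$ and $c^R=(gf)\star u_-^R$. Since $PY\approx Y$, we have
\begin{multline}\label{eq:three}
\partial_t\log\det T_n(f)=\tr PL((gf)\star b)P-\tr PL(c^L)Q_-L(u_-^L)P\\
-\tr PL(c^R)Q_+L(u_+^R)P+O(n\nu^M+n^{-M}).
\end{multline}
We expand the three traces and integrate over $t$, starting from $T_n(1)=I$.

\paragraph{The first trace.} It equals $\sum_{j=1}^n((gf)\star b)_0(x_j)$. For $k\geq1$ we have $B_k(a,b)=\partial_xB_{k-1}(a_p,b)-\partial_pB_{k-1}(a_x,b)$. Therefore
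\[
((gf)\star b)_0=(g\,r[tg])_0+\nu\,\partial_xF,\qquad F=\sum_{k\geq1}\frac{i^k\nu^{k-1}}{2^kk!}\bigl(B_{k-1}((gf)_p,b)\bigr)_0 .
\]
The exponentials cancel in $F$. We now use the Euler--Maclaurin formula
\[
\sum_{j=1}^nh(x_j)=\frac1\nu\int_0^{n\nu}h\,dx-\frac\nu{24}h'\Big|_0^{n\nu}+\dots+O(n\nu^M),
\]
in which the omitted terms are multiples of $\nu^{2l-1}h^{(2l-1)}|_0^{n\nu}$. It gives the bulk terms of \eqref{eq:expansion}, and corner terms as in property~3.

The order $\nu^0$ of $F$ is $\frac i2(g_p(1+tg))_0=0$. Its order $\nu$ is $\frac18\partial_x((gf)_p\,\partial_pe^{-tg})_0=-\frac18\partial_x(t(1+tg)g_p^2)_0$. So the first trace contributes nothing to $(\mathcal C_\pm^{(0)})_0$, and it contributes $\mp\frac1{24}\partial_x(g+(\frac32+g)g_p^2)_0$ to $(\mathcal C_\pm^{(1)})_0$.

\paragraph{The other two traces.} Up to $O(n^{-M})$, the second trace is
\[
\sum_{m\geq1}\sum_{j=1}^m\bigl[(c^L)_m(u^L_-)_{-m}\bigr]\Bigl(\nu\bigl(j-\tfrac{m+1}2\bigr)\Bigr).
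\]
The sums $q_l(m)=\sum_{j=1}^m(j-\frac{m+1}2)^l$ are polynomials in $m$ that vanish at $0$. As $u_-^L$ is a $-$ symbol, Taylor expansion turns the last display into
\begin{equation}\label{eq:corner}
\sum_{l<M}\frac{\nu^l}{l!}\,\partial_x^l\bigl(c^L\cdot q_l(i\partial_p)u_-^L\bigr)_0\Big|_{x=0}+O(\nu^M).
\end{equation}
The coefficients of $c^L$ lie in $e^{tg^-}\mathcal R[t]$ and those of $u_-^L$ in $e^{-tg^-}\mathcal R[t]$. The exponentials cancel again, and every power of $\nu$ comes with one $\partial_x$. The third trace is given by \eqref{eq:corner} with $c^R$, $u_+^R$, $-i\partial_p$ and $x=n\nu$. This proves \eqref{eq:expansion} and property~3.

For the first two orders, note that $q_0(m)=m$ and $q_1=0$. With $w=w_1^L$ we have $c^L=e^{tg^-}[g(1-\nu w^-)-\nu w/t]+O(\nu^2)$. Hence \eqref{eq:corner} equals
\[
-tE(g,g)-i\nu(w\,\tilde g_p)_0+O(\nu^2)=-tE(g,g)-\tfrac{\nu t^2}4\bigl(\{g,\tilde g\}\tilde g_p\bigr)_0+O(\nu^2).
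\]
Interchanging $+$ and $-$ shows that the third trace is the same with the sign of the term of order $\nu$ reversed. Integration over $t$ gives \eqref{eq:C}. The remaining claims are Lemmas~\ref{l:r} and~\ref{l:top}.\qed

\section{Symbols with jumps}\label{s:jumps}
We compare $T_n(e^g)$ with a product of matrices that have at most one jump each, following the localization idea of Basor~\cite{Basor}. We describe matrix sequences by their strong limits, a method due to Silbermann (see Ref.~\cite{BS}). For Toeplitz determinants the limits at the two corners suffice. Here we need one more limit for each jump, and we must keep track of bulk corrections of order $1/n$.

Throughout, $\nu=1/n$ and we ignore finitely many $n$. We extend $v$ and $\beta_r$ to smooth functions of period $2$ in $x$.

\subsection{An algebra of matrix sequences}

\begin{definition}[Channels]
A channel $c$ is a point $x\in(0,1)$ or an element of $\Sigma=\{ul,br,1,\dots,R\}$. To each channel we attach isometries $J_c=J_{c,n}$ on $\mathbb C^n$:
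\begin{align*}
J_{ul}e_j&=e_j\in\ell^2(\mathbb N),&J_{br}e_j&=e_{n+1-j}\in\ell^2(\mathbb N),\\
J_xe_j&=e_{j-\lceil nx\rceil}\in\ell^2(\mathbb Z),&J_re_j&=e^{ij\theta_r}\sqrt n\,\mathbf 1_{(\frac{j-1}n,\frac jn)}\in L^2(0,1).
\end{align*}
\end{definition}

Testing on basis vectors and on indicator functions of intervals shows that
\begin{equation}\label{eq:orth}
J_cJ_c^*\to I\ \text{strongly},\qquad J_cJ_{c'}^*\to0\ \text{weakly for }c\neq c' .
\end{equation}

\begin{definition}
$\mathcal A$ is the set of norm-bounded sequences $A=(A_n)$ of $n\times n$ matrices such that, for every channel, $J_cA_nJ_c^*$ and its adjoint converge strongly. We call the limit $W_c(A)$. A sequence is stable if $\sup_n\|A_n^{-1}\|<\infty$.

$\mathcal J$ is the set of sequences
\begin{equation}\label{eq:ideal}
D_n=\sum_{c\in\Sigma}J_c^*N_cJ_c+\frac1nA_n+Y_n,
\end{equation}
where each $N_c$ is trace class, $A\in\mathcal A$, and the trace norm $\|Y_n\|_1$ tends to $0$. The norm $\|D\|_{\mathcal J}$ is the infimum of $\sum_c\|N_c\|_1+\sup\|A_n\|+\sup\|Y_n\|_1$ over such representations. We put $\delta_x(D)=W_x(A)$.
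\end{definition}

\begin{lemma}\label{l:algebra}
\begin{enumerate}
\item $\mathcal A$ is a Banach algebra and each $W_c$ is a continuous unital homomorphism. If $A\in\mathcal A$ is stable, then $A^{-1}\in\mathcal A$ and each $W_c(A)$ is invertible.
\item $\mathcal J$ is a Banach space and an ideal of $\mathcal A$, with continuous multiplication. In \eqref{eq:ideal}, $N_c=W_c(D)$. The operator $\delta_x(D)$ is determined by $D$ for almost every $x$, has norm at most $\|D\|_{\mathcal J}$, and satisfies $\delta_x(ADA')=W_x(A)\delta_x(D)W_x(A')$.
\item For $D\in\mathcal J$,
\begin{equation}\label{eq:detlim}
\lim_{n\to\infty}\det(I+D_n)=\exp\Bigl(\int_0^1\langle e_0,\delta_x(D)e_0\rangle\,dx\Bigr)\prod_{c\in\Sigma}\det(I+W_c(D)).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
1. The first statement follows from $J_c^*J_c=I$ and \eqref{eq:orth}. If $A$ is stable, then $W=W_c(A)$ and $W^*$ are bounded below, so $W$ is invertible. Moreover
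\[
J_cA_n^{-1}J_c^*u-J_cJ_c^*W^{-1}u=J_cA_n^{-1}J_c^*\bigl(u-J_cA_nJ_c^*W^{-1}u\bigr)\to0,
\]
and the same holds for the adjoints.

2. Compact operators turn weak convergence into strong convergence. So \eqref{eq:orth} gives $\mathcal J\subset\mathcal A$ and $N_c=W_c(D)$. The space $\mathcal J$ is the quotient of a Banach space of representations by a closed subspace, so it is complete. For $A\in\mathcal A$ and $N$ trace class,
\[
A_nJ_c^*NJ_c-J_c^*W_c(A)NJ_c=J_c^*\bigl(J_cA_nJ_c^*-W_c(A)\bigr)NJ_c .
\]
The trace norm of this tends to $0$ and is at most $2\|A\|\|N\|_1$. Together with the adjoint identity, this gives the ideal property, the continuity, and the rule for $\delta_x$.

If $A$ is the difference of the $\mathcal A$-parts of two representations, then $\|A_n\|_1=O(1)$. For fixed $k,l$ we get $\int_0^1|\langle e_k,J_xA_nJ_x^*e_l\rangle|dx\leq\|A_n\|_1/n\to0$. So $W_x(A)=0$ almost everywhere.

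3. By \eqref{eq:orth}, $\|N_cJ_cJ_{c'}^*N_{c'}\|_1\to0$ for $c\neq c'$. Hence $I+D_n$ differs from $(I+A_n/n)\prod_c(I+J_c^*N_cJ_c)$ by $o(1)$ in trace norm. Since $\|D_n\|_1$ is bounded, \eqref{eq:lip} allows us to take the determinant of this product instead. We have $\det(I+J_c^*N_cJ_c)\to\det(I+N_c)$ and $\log\det(I+A_n/n)=\frac1n\tr A_n+O(1/n)$. Finally $\frac1n\tr A_n=\int_0^1\langle e_0,J_xA_nJ_x^*e_0\rangle dx$, and dominated convergence applies.
\end{proof}

Let $\mathcal P$ consist of the symbols of period $2$ in $x$ that are smooth, with bounded derivatives, away from some of the lines $p=\theta_r$. We call those lines the singular lines of the symbol. Put $a_{r\pm}(x)=a(x,\theta_r\pm0)$ and $[a]_r=a_{r+}-a_{r-}$. We write $\mathbf T(a)$ and $\mathbf\Lambda(a)$ for the sequences $(T_n(a))$ and $(\Lambda_n(a))$. We identify a Laurent operator on $\ell^2(\mathbb Z)$ with its symbol.

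\begin{lemma}\label{l:calc}
Let $a,b\in\mathcal P$.
\begin{enumerate}
\item $\mathbf\Lambda(a)\in\mathcal A$, and its limits are
\[
W_{ul}=T(a(0,\cdot)),\quad W_{br}=T(\check a(1,\cdot)),\quad W_x=a(x,\cdot),\quad W_r=\frac{a_{r+}+a_{r-}}2+\frac{[a]_r}{2i}\,S .
\]
\item $\mathbf T(a)-\mathbf\Lambda(a)\in\mathcal J$, with $\delta_x=\frac i2a_{xp}$ and $W_{ul}=W_{br}=0$. Its limit $W_r$ has the kernel $\bigl([a]_r(\frac{x+y}2)-[a]_r(x)\bigr)/\bigl(2\pi i(x-y)\bigr)$.
\item If $a$ and $b$ have no common singular line, then $\mathbf\Lambda(a)\mathbf\Lambda(b)-\mathbf\Lambda(ab)\in\mathcal J$, with $\delta_x=ia_pb_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first take $a,b$ independent of $x$. Let $\|a\|_{(3)}$ be the supremum of $a$ and its first three derivatives away from the singular points.

\emph{Limits.} We have $\|T_n(a)\|\leq\|a\|_\infty$, and only $W_r$ needs an argument. For $u\in L^2(0,1)$ put $\xi(p)=\sum_j(J_r^*u)_je^{ijp}$. Then
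\[
\|(e^{i(p-\theta_r)}-1)\xi\|_{L^2(dp/2\pi)}\leq\|u(\cdot-\tfrac1n)-u\|_{L^2(\mathbb R)}\to0 .
\]
If $a$ is continuous at $\theta_r$, then $|a-a(\theta_r)|\leq\epsilon+C_\epsilon|e^{i(p-\theta_r)}-1|$ for every $\epsilon>0$. Hence $W_r=a(\theta_r)I$.

It remains to treat $a=s_r$, for which $[a]_r=-2\pi i$. The matrix $\pi J_r^*SJ_r$ has the elements $e^{-i(j-k)\theta_r}\sigma_{j-k}$, where
\begin{equation}\label{eq:sigma}
\sigma_m=\mathrm{p.v.}\!\int_0^1\!\!\int_0^1\frac{dy\,dy'}{m+y-y'}=-\sigma_{-m},\qquad\sigma_m=\frac1m+O(|m|^{-3})\quad(m\neq0).
\end{equation}
So $T_n(s_r)+\pi J_r^*SJ_r$ is a Toeplitz matrix whose symbol is continuous and vanishes at $\theta_r$. Thus $W_r=-\pi S$, as claimed. Adjoints are covered by replacing $a$ with $\bar a$.

\emph{Commutators.} The sequence $X=\operatorname{diag}(x_j)$ belongs to $\mathcal A$. Its limits are $W_{ul}=0$, $W_{br}=I$, $W_x=xI$, and $W_r$ is multiplication by the variable. Integration by parts gives $im(a)_m=(a_p)_m+\frac1{2\pi}\sum_r[a]_re^{-im\theta_r}$. This is the exact identity
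\begin{equation}
[X,T_n(a)]=-\frac inT_n(a_p)+\sum_r\frac{[a]_r}{2\pi i}\,J_r^*\Pi J_r,
\end{equation}
where $\Pi$ is the projection onto the constants in $L^2(0,1)$. Let $U_\kappa=e^{i\kappa X}$ for real $\kappa$. Then
\begin{equation}\label{eq:duhamel}
U_\kappa\mathbf T(a)U_{-\kappa}-\mathbf T(a)=i\int_0^\kappa U_\tau[X,\mathbf T(a)]U_{-\tau}\,d\tau\in\mathcal J .
\end{equation}
This sequence has $\mathcal J$-norm $O(|\kappa|\,\|a\|_{(3)})$, vanishing corner limits, and $\delta_x=\kappa a_p$. Its limit $W_r$ has the kernel $[a]_r(e^{i\kappa(x-y)}-1)/(2\pi i(x-y))$.

\emph{Products.} Let $\Theta(a,b)=T(ab)-T(a)T(b)$. Choose a smooth $\chi$ that equals $1$ near the singular points of $b$ and $0$ near those of $a$. Expanding the definition shows that
\begin{equation}\label{eq:four}
\Theta(a,b)=\Theta(a,(1-\chi)b)+\Theta(a\chi,b)+\Theta(a,\chi)T(b)-T(a)\Theta(\chi,b).
\end{equation}
Each $\Theta$ on the right has a smooth argument. So \eqref{eq:hankel} gives $\|\Theta(a,b)\|_1\leq C\|a\|_{(3)}\|b\|_{(3)}$. By Widom's identity \eqref{eq:widom}, $\mathbf T(a)\mathbf T(b)-\mathbf T(ab)$ belongs to $\mathcal J$, obeys a bound of the same form, and has $\delta_x=0$.

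\emph{Dependence on $x$.} We have $\Lambda_n(e^{i\kappa x}a)=U_\kappa T_n(a)$, and
\begin{align*}
T_n(e^{i\kappa x}a)&=U_\kappa\bigl(U_{-\kappa/2}T_n(a)U_{\kappa/2}\bigr),\\
\Lambda_n(e^{i\kappa x}a)\Lambda_n(e^{i\kappa'x}b)&=U_{\kappa+\kappa'}\bigl(U_{-\kappa'}T_n(a)U_{\kappa'}\bigr)T_n(b).
\end{align*}
By \eqref{eq:duhamel}, all three claims hold for such symbols, with bounds that grow at most linearly in $\kappa,\kappa'$. A general element of $\mathcal P$ is a series $\sum_le^{i\pi lx}a_l(p)$ in which $\|a_l\|_{(3)}$ decays faster than any power. The corresponding series converge absolutely in $\mathcal A$ and $\mathcal J$.
\end{proof}

\subsection{A single jump}
With row sampling, a single jump gives a Cauchy matrix. Cauchy determinants with a slowly varying shift are familiar from the orthogonality catastrophe~\cite{Anderson}, and asymptotics of the type \eqref{eq:cauchy} are known in the theory of form factors~\cite{KKMST,Kozlowski}. We give a full proof, because we also need a uniform bound on the inverse.

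\begin{lemma}\label{l:cauchy}
Let $\beta=\beta_r$ and $C_n=\Lambda_n(e^{\beta s_r})$. Then $(C_n)$ is stable and
\begin{equation}\label{eq:cauchy}
\det C_n=n^{-\frac{\beta(0)^2+\beta(1)^2}2}\,e^{\frac{\beta(1)-\beta(0)}2}\,\mathcal G[\beta]\,(1+o(1)).
\end{equation}
\end{lemma}
\begin{proof}
After a diagonal unitary conjugation we may take $\theta_r=0$. Put $z_j=\beta(x_j)$, $y_j=j-z_j$, and $d_{jk}=(z_j-z_k)/(j-k)=O(1/n)$. Then
\[
(C_n)_{jk}=\frac{\sin\pi z_j}{\pi(k-y_j)} .
\]
We derive the exact formulas for noninteger $z_j$; they extend by continuity. The reflection formula gives
\begin{equation}\label{eq:refl}
\frac\pi{\sin\pi z_j}\prod_{k=1}^n(k-y_j)=(-1)^{j-1}\Gamma(j-z_j)\Gamma(n+1-j+z_j).
\end{equation}
For large $n$, the endpoint conditions in \eqref{eq:symbol} imply $\re(j-z_j)\geq j/2$ and $\re(n+1-j+z_j)\geq(n+1-j)/2$ for all $j$.

\emph{Determinant.} Cauchy's formula and \eqref{eq:refl} give
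\[
\det C_n=\prod_{j<k}(1-d_{jk})\prod_{j=1}^n\frac{\Gamma(j)\Gamma(n+1-j)}{\Gamma(j-z_j)\Gamma(n+1-j+z_j)}\neq0 .
\]
We have $\sum_{j<k}d_{jk}=\sum_jz_j[\psi(j)-\psi(n+1-j)]$. With $h_j(z)=\log\Gamma(j)-\log\Gamma(j-z)-z\psi(j)$, it follows that
\begin{equation}\label{eq:logcauchy}
\log\det C_n=-\frac12\sum_{j<k}d_{jk}^2+\sum_jh_j(z_j)+\sum_jh_{n+1-j}(-z_j)+O(1/n).
\end{equation}
The first term is a Riemann sum for the double integral in $\mathcal G[\beta]$. For bounded $z$ with $\re(j-z)\geq j/2$, Taylor's formula gives $h_j(z)=-z^2/(2j)+O(j^{-2})$. Dominated convergence for the remainders then yields
\[
\sum_{j=1}^n\bigl[h_j(z_j)-h_j(\beta(0))\bigr]\to-\frac12\int_0^1\frac{\beta(x)^2-\beta(0)^2}x\,dx .
\]
For fixed $z$ we have $\prod_{j\leq n}\Gamma(j-z)=G(n+1-z)/G(1-z)$ and $\sum_{j\leq n}\psi(j)=n\log n-n+\frac12+o(1)$. By \eqref{eq:barnes},
\[
\sum_{j=1}^nh_j(z)=\log G(1-z)+\frac z2(\log2\pi-1)-\frac{z^2}2\log n+o(1).
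\]
The last sum in \eqref{eq:logcauchy} is treated in the same way, with $\beta(x)$ replaced by $-\beta(1-x)$. This proves \eqref{eq:cauchy}.

\emph{Stability.} The rational function $y\mapsto\prod_{l\neq j}(y_l-y)/\prod_l(l-y)$ vanishes at $y_l$ for $l\neq j$. Its partial fraction expansion and \eqref{eq:refl} give $(C_n^{-1})_{kj}=\mu_{kj}\rho_j$, where
\[
\mu_{kj}=\frac{\prod_{l\neq j}(k-y_l)}{\prod_{l\neq k}(k-l)},\qquad\rho_j=\frac{\Gamma(j-z_j)\Gamma(n+1-j+z_j)}{\Gamma(j)\Gamma(n+1-j)}\prod_{l\neq j}\frac1{1-d_{jl}} .
\]
Let $w(x)=x^{\re\beta(0)}(1-x)^{-\re\beta(1)}$ and $w_j=w(x_j)$. Since $\beta$ is Lipschitz, $w(x)$ is comparable to $(\frac x{1-x})^{\re\beta(x)}$. Hence $\rho_j=O(1/w_j)$.

The number $\mu_k=(k-y_j)\mu_{kj}=z_k\prod_{l\neq k}(1+\frac{z_l}{k-l})$ does not depend on $j$. For all complex $\zeta$ we have $|1+\zeta|\leq e^{\re\zeta+|\zeta|^2/2}$, and
\[
\sum_{l\neq k}\frac{z_l}{k-l}=z_k\log\frac{x_k}{1-x_k}+O(1).
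\]
So the product in $\mu_k$ is $O(w_k)$, and it remains so if one factor is omitted. Thus $\mu_k$ and all the $\mu_{kj}$ are $O(w_k)$. Using $\mu_{kj}=\mu_k/(k-j+z_j)$ for large $|k-j|$, we obtain
\[
(C_n^{-1})_{kj}=\frac{\mu_k}{w_k}\cdot\frac{w_k\mathbf 1_{k\neq j}}{w_j(k-j)}\cdot w_j\rho_j+O\Bigl(\frac{w_k}{w_j(1+|k-j|)^2}\Bigr).
\]
Now $w_k/w_j\leq C(1+|k-j|)^{q}$ with $q=|\re\beta(0)|+|\re\beta(1)|<1$. So the error term has summable diagonals and is uniformly bounded in norm.

In the main term the outer factors are bounded. By \eqref{eq:sigma} we may replace the middle factor by $w_k\sigma_{k-j}/w_j$, with an error of the same kind. The average of $w^{\pm2}$ over $(\frac{j-1}n,\frac jn)$ is $O(w_j^{\pm2})$. So the uniform boundedness of the matrix $[w_k\sigma_{k-j}/w_j]$ follows by testing the weighted inequality \eqref{eq:HL} on step functions.
\end{proof}

\subsection{Corner determinants}
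We split $g=\sum_{k=0}^{R+1}\alpha_k$, where
\[
\alpha_0=v^-,\qquad\alpha_r=\beta_rs_r\quad(1\leq r\leq R),\qquad\alpha_{R+1}=v^+ .
\]
For $k\neq l$ the series $E_{kl}=E(\alpha_k,\alpha_l)$ converges to a smooth function of $x$. Comparison with \eqref{eq:calE} shows that $\sum_{k\neq l}E_{kl}=\mathcal E$. The next lemma is a one-corner version of the constant in the localization theorem~\cite{Basor}.

\begin{lemma}\label{l:cornerdet}
At $x=0$ and at $x=1$, the operators $T(e^{\alpha_k})$ are invertible and
\[
\det\Bigl(T(e^g)\bigl[T(e^{\alpha_0})\cdots T(e^{\alpha_{R+1}})\bigr]^{-1}\Bigr)=\exp\sum_{k<l}E_{kl}.
\]
For the reflected symbols $\check\alpha_k$ the same holds with $E_{lk}$ in place of $E_{kl}$.
\end{lemma}
\begin{proof}
For smooth $\alpha,\alpha'$ we have $T(e^\alpha)=e^{T(\alpha^-)}e^{T(\alpha^+)}$, and therefore
\[
T(e^\alpha)^{-1}T(e^{\alpha+\alpha'})T(e^{\alpha'})^{-1}=e^{-T(\alpha^+)}e^{T(\alpha'^-)}e^{T(\alpha^+)}e^{-T(\alpha'^-)} .
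\]
By \eqref{eq:HHP} the determinant of this operator is $\exp\tr\Theta(\alpha^+,\alpha'^-)=\exp E(\alpha,\alpha')$. Induction on the number of factors proves the formula for smooth functions.

Apply it to the Poisson means $\alpha_k^\rho=\sum_m\rho^{|m|}(\alpha_k)_me^{imp}$ and let $\rho\uparrow1$. The right hand side converges by Abel's theorem. The functions $e^{\alpha_k^\rho}$ converge boundedly almost everywhere, and in $C^3$ on closed sets that avoid their jump. So the associated Toeplitz and Hankel operators and their adjoints converge strongly. By \eqref{eq:four} and \eqref{eq:hankel},
\[
T(e^{g^\rho})-\prod_kT(e^{\alpha^\rho_k})=\sum_{k\geq1}\Theta\bigl(e^{\alpha^\rho_0+\dots+\alpha^\rho_{k-1}},e^{\alpha^\rho_k}\bigr)\prod_{l>k}T(e^{\alpha_l^\rho})
\]
converges in trace norm.

It remains to see that the inverses are uniformly bounded, for then they converge strongly to the inverses of the limits. For $k=0$ and $k=R+1$ the inverse is $T(e^{-\alpha_k^\rho})$. For $k=r$, the function $s_r^\rho$ takes values in $i[-\pi,\pi]$. So $\re e^{\alpha_r^\rho}\geq e^{-\pi|\operatorname{Im}\beta_r|}\cos(\pi\re\beta_r)>0$, which gives the bound. The reflected case is identical, since $E(\check a,\check b)=E(b,a)$.
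\end{proof}

\subsection{The Fisher--Hartwig formula---proof of Theorem~\ref{t:FH}}

\paragraph{The comparison sequence.} By Lemma~\ref{l:calc}, $\mathbf\Lambda(e^{v^\pm})\mathbf\Lambda(e^{-v^\pm})-I$ belongs to $\mathcal J$, and all its limits $W_c$ vanish. It therefore tends to zero in norm, so $\mathbf\Lambda(e^{v^\pm})$ is stable. By Lemma~\ref{l:cauchy}, the product
\[
\mathbf M=(M_n)=\mathbf\Lambda(e^{\alpha_0})\cdots\mathbf\Lambda(e^{\alpha_{R+1}})
\]
is stable, and $\Phi_r=W_r(\mathbf\Lambda(e^{\alpha_r}))$ is invertible. The first and last factors are triangular, so
\begin{equation}\label{eq:detM}
\det M_n=\exp\Bigl(n\int_0^1(v)_0\,dx+O(1/n)\Bigr)\prod_{r=1}^R\det\Lambda_n(e^{\alpha_r}).
\end{equation}
By Lemma~\ref{l:calc}, the sequence $D=\mathbf T(e^g)\mathbf M^{-1}-I$ belongs to $\mathcal J$, and
\begin{equation}\label{eq:delta}
\delta_x(D)=\frac i2(g_{xp}+g_xg_p)-i\sum_{k<l}\partial_p\alpha_k\,\partial_x\alpha_l .
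\end{equation}
We evaluate the factors of \eqref{eq:detlim} in turn.

\paragraph{Corners.} By Lemma~\ref{l:cornerdet}, the channels $ul$ and $br$ contribute
\begin{equation}\label{eq:c1}
\exp\sum_{k<l}\bigl[E_{kl}(0)+E_{lk}(1)\bigr].
\end{equation}

\paragraph{Jumps.} For a smooth function $\eta(x)$, consider the sequence
\[
\mathbf\Lambda(e^\eta)\mathbf\Lambda(e^{\alpha_r})\mathbf\Lambda(e^\eta)^{-1}\mathbf\Lambda(e^{\alpha_r})^{-1},
\]
whose terms have determinant $1$. By Lemma~\ref{l:calc} it differs from $I$ by an element of $\mathcal J$ with $\delta_x=\beta_r\eta'$. Its limits equal $I$ in all channels other than $r$. So \eqref{eq:detlim} gives
\begin{equation}\label{eq:recip}
\det\bigl(e^\eta\Phi_re^{-\eta}\Phi_r^{-1}\bigr)=\exp\Bigl(-\int_0^1\beta_r\eta'\,dx\Bigr).
\end{equation}

Since $(e^g)_{r\pm}=e^{\gamma_r\mp i\pi\beta_r}$, Lemma~\ref{l:calc} also gives
\[
W_r(\mathbf T(e^g))=e^{\gamma_r/2}(\Phi_r+K_r)e^{\gamma_r/2},\qquad W_r(\mathbf M)=e^{\gamma_r/2-\eta_r}\,\Phi_r\,e^{\gamma_r/2+\eta_r},
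\]
where $\eta_r(x)=\frac12\sum_{l\neq r}\operatorname{sgn}(l-r)\,\alpha_l(x,\theta_r)$. The operator $K_r$ is trace class because its kernel is smooth on $[0,1]^2$. Thus $I+W_r(D)$ is similar to
\[
e^{\eta_r}(\Phi_r+K_r)e^{-\eta_r}\Phi_r^{-1}=e^{\eta_r}(I+K_r\Phi_r^{-1})e^{-\eta_r}\cdot e^{\eta_r}\Phi_re^{-\eta_r}\Phi_r^{-1}.
\]
By \eqref{eq:recip}, the channel $r$ contributes
\begin{equation}\label{eq:c2}
\det(I+K_r\Phi_r^{-1})\exp\Bigl(-\int_0^1\beta_r\eta_r'\,dx\Bigr).
\end{equation}

\paragraph{Bulk.} We have $(g_{xp})_0=i\sum_r\beta_r'$, and $(\partial_p\alpha_k\,\partial_x\alpha_k)_0=0$ for each $k$. Hence
\begin{equation}\label{eq:c3}
(\delta_x(D))_0=-\frac12\sum_r\beta_r'-\frac i2\sum_{k\neq l}\operatorname{sgn}(l-k)\,(\partial_p\alpha_k\,\partial_x\alpha_l)_0 .
\end{equation}
The integral of the first term cancels the factors $e^{[\beta_r(1)-\beta_r(0)]/2}$ in \eqref{eq:cauchy}.

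\paragraph{Conclusion.} For $k\neq l$ put $\Omega_{kl}=E(\alpha_k,\partial_x\alpha_l)-E(\partial_x\alpha_l,\alpha_k)$. Then
\begin{equation}\label{eq:Omega}
\Omega_{kl}=-i(\partial_p\alpha_k\,\partial_x\alpha_l)_0-\beta_k\,\partial_x\alpha_l(x,\theta_k),
\end{equation}
where the last term is absent for $k=0$ and $k=R+1$. For those two values, \eqref{eq:Omega} is Parseval's identity. For $k=r$, both sides equal $-\beta_r[\partial_x\alpha_l(x,\theta_r)-(\partial_x\alpha_l)_0]$, because the Fourier series of $\partial_x\alpha_l$ converges at $\theta_r$.

By \eqref{eq:Omega}, the exponents in \eqref{eq:c2} and the integral of the last sum in \eqref{eq:c3} add up to
\[
\frac12\sum_{k<l}\int_0^1(\Omega_{kl}-\Omega_{lk})\,dx=\frac12\sum_{k<l}\bigl[E_{kl}-E_{lk}\bigr]_{x=0}^{x=1}.
\]
Adding the exponent in \eqref{eq:c1} gives $\frac12[\mathcal E(0)+\mathcal E(1)]$. Together with \eqref{eq:detM} and \eqref{eq:cauchy}, this proves \eqref{eq:FH}.

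For row sampling we take $D=\mathbf\Lambda(e^g)\mathbf M^{-1}-I$. The corners are unchanged, and only the last sum in \eqref{eq:delta} is present. Now $W_r(\mathbf\Lambda(e^g))=e^{\gamma_r}\Phi_r$, so the channel $r$ contributes \eqref{eq:recip} with $\eta=\sum_{l>r}\alpha_l(\cdot,\theta_r)$. By \eqref{eq:Omega}, the bulk and the jumps together give $\exp\sum_{k<l}\int_0^1\Omega_{kl}\,dx$. This exponent exceeds the previous one by $\frac12\sum_{k\neq l}\int_0^1\Omega_{kl}\,dx$. That is the integral term of \eqref{eq:row}, in which the contributions with $k=l$ vanish for each $m$. The factors $e^{[\beta_r(1)-\beta_r(0)]/2}$ are no longer cancelled, and \eqref{eq:row} follows.\qed

\section{Discussion}
For smooth symbols, the separation into bulk and corner terms proposed in Ref.~\cite{FM} holds to all orders without any factorization hypothesis. A jump makes the matrix elements decay only like $1/|j-k|$, and so couples sites at distances of order $n$. The exponent of $n$ is still read off at the corners, but the constant depends nonlocally on the whole profile of the symbol along the jump, as Example~\ref{ex:nonlocal} shows. A local density approximation therefore misses the amplitude in general.

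Theorem~\ref{t:FH} gives no rate of convergence. It also does not cover root singularities, block symbols, or jumps whose location $\theta_r$ depends on $x$. The last case is the one needed for a Fermi sea in a trap.

\appendix
\section{Basic results}\label{a:basic}
We use the following classical facts.
\begin{enumerate}
\item For trace class operators $A$ and $B$~\cite{Simon},
\begin{equation}\label{eq:lip}
|\det(I+A)-\det(I+B)|\leq\|A-B\|_1\,e^{1+\|A\|_1+\|B\|_1}.
\end{equation}
\item For bounded $a(p)$ and $b(p)$, let $H(a)=[(a)_{j+k-1}]_{j,k\geq1}$ and $\Theta(a,b)=T(ab)-T(a)T(b)$. Then~\cite{W76,BS}
\begin{gather}
\Theta(a,b)=H(a)H(\check b),\qquad\|H(a)\|\leq\|a\|_\infty,\qquad\|H(a)\|_1\leq\sum_{m\geq1}m|(a)_m|,\label{eq:hankel}\\
T_n(ab)-T_n(a)T_n(b)=J_{ul}^*\Theta(a,b)J_{ul}+J_{br}^*\Theta(\check a,\check b)J_{br}.\label{eq:widom}
\end{gather}
\item If $A$ and $B$ are bounded and $[A,B]$ is trace class, the Helton--Howe--Pincus formula~\cite{HH} states that
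\begin{equation}\label{eq:HHP}
\det(e^Ae^Be^{-A}e^{-B})=e^{\tr[A,B]}.
\end{equation}
\item If $w(x)=x^{q_0}(1-x)^{q_1}$ with real $|q_0|,|q_1|<\frac12$, then~\cite{HMW}
\begin{equation}\label{eq:HL}
\|w\,Su\|_{L^2(0,1)}\leq C\|wu\|_{L^2(0,1)} .
\end{equation}
\item As $z\to\infty$ with $|\arg z|\leq\pi/2$~\cite{Barnes},
\begin{equation}\label{eq:barnes}
\log G(1+z)=\Bigl(\frac{z^2}2-\frac1{12}\Bigr)\log z-\frac{3z^2}4+\frac z2\log2\pi+\zeta'(-1)+o(1).
\end{equation}
\end{enumerate}

\end{document}
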